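\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\def\A{\mathbb A}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\LL{\mathbb L}\def\TT{\mathbb T}\def\HH{\mathbb H}
\def\bt{\mathbf t}\def\bz{\mathbf z}\def\bq{\mathbf q}\def\sm{\mathsf m}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\p{\mathfrak p}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\title{Factorization of automorphic periods over CM-fields by theta lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grobner, Harris and Lin have factored the Petersson norms of holomorphic forms on unitary groups into Petersson norms of coherent cohomology classes on ball quotients, as the Tate conjecture predicts. We give a direct proof. It rests on one formula for the period of a theta lift from $U(n)$ to $U(n+1)$, which we deduce from the Rallis inner product formula and the $q$-expansion principle. This formula replaces the Ichino--Ikeda formula, the theorems on Rankin--Selberg and Asai $L$-values, and the induction on $n$. The hypothesis on archimedean zeta integrals disappears, and $5$-regularity suffices in place of $(n+4)$-regularity.
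\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Deligne's conjecture \cite{Del} describes the critical values of the $L$-function of a motive by means of its periods. Let $F$ be a CM-field with CM-type $\Sigma$, and let $\Pi$ be a cohomological conjugate self-dual cuspidal representation of ${\rm GL}_n(\A_F)$. For tensor products of the motives $M(\Pi)$, Deligne's period is a monomial in invariants $Q^{(i)}(M(\Pi),\imath)=Q_0\cdots Q_i$, see \cite{HL}. The factors $Q_i$ are essentially Petersson norms of coherent cohomology classes on a ball quotient. The known formulas for critical values involve other numbers $P^{(i)}(\Pi,\imath)$, which come from holomorphic forms on unitary groups of signature $(n-i,i)$ at $\imath$. The main theorem of Grobner, Harris and Lin \cite[Theorem 5.8]{GHL} identifies the two. We prove it in the following form, which is made precise in Theorem \ref{main}.

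\begin{mainthm}
Let $n\geq2$. Suppose that $\Pi$ is $5$-regular and descends to unitary groups of all signatures. Then for $0\leq i\leq n$ and $\imath\in\Sigma$,
$$P^{(i)}(\Pi,\imath)\sim P_0(\Pi,\imath)\cdots P_i(\Pi,\imath)\qquad\text{and}\qquad P_i(\Pi,\imath)\sim Q_i(M(\Pi),\imath),$$
equivariantly under ${\rm Aut}(\C/F^{Gal})$. Here $P_i(\Pi,\imath)$, for $0<i<n$, is the normalized Petersson norm of a rational coherent cohomology class of degree $i-1$ on a ball quotient.
\end{mainthm}

\noindent{\bf Remark.} In \cite{GHL}, $\Pi$ is $(n+4)$-regular, and the relations contain an archimedean constant unless \cite[Conjecture 4.16]{GHL} is granted. Our hypotheses are just those under which the $P^{(i)}(\Pi,\imath)$ are defined there. The first relation carries the content. The second is a translation into motivic language, for which we quote the same dictionary \eqref{dictionary} as \cite{GHL}.

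\medskip
The proof in \cite{GHL} is an induction on $n$. At each stage an auxiliary representation of $U(n-1)$ is constructed by the Burger--Sarnak method and the local Gan--Gross--Prasad conjecture. The Ichino--Ikeda--N.~Harris formula is then compared with a theorem on Asai $L$-values and with a theorem on Rankin--Selberg $L$-values from joint work with Raghuram. Januszewski \cite{Jan} has since computed the archimedean integral by means of Gelfand--Tsetlin bases. His global applications keep the induction and carry further hypotheses.

The work closest to ours is that of Harris \cite{H99,H07}, to whom the idea of proving these relations by the theta correspondence is due; see \cite{H93} for $n=2$. He treats imaginary quadratic fields and leaves archimedean factors undetermined.

\subsection*{About the proofs}
We only lift from $U(n)$ to $U(n+1)$. The Rallis formula then involves an $L$-value at $s=1$, which cannot vanish. The representation $\pi(q)$ in degree $q$ on the ball lifts to a holomorphic representation $\sigma$, and holomorphic representations lift to definite groups, whose periods are trivial. Ignoring CM-periods and the places other than $\imath$, we obtain for two suitable Hecke characters
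$$Q(\pi(q))\,Q(\sigma)\approx L(1,\Pi\otimes\chi_1)\approx P^{(q+1)},\qquad Q(\sigma)\approx L(1,\Pi\otimes\chi_2)\approx P^{(q)} .$$
The quotient of these is the desired relation. Each sign $\approx$ is an instance of one exact identity, Theorem \ref{key}.

To prove that identity we show that the lifts are rational: their Fourier coefficients are cup products on sub-balls. This is modelled on Kudla--Millson \cite{KM}. The treatment of holomorphic theta series goes back to Shimura \cite{Sh} and to the use of doubling in \cite{H97}. The only archimedean integral is moved to the other member of the dual pair, a device also used by Z.~Liu \cite{Liu}. There it becomes the integral of a polynomial over a cube.

Beyond the results needed to state the theorem, the substantial inputs are the Rallis formula, the local theta correspondence in almost equal rank, and the theory of canonical models. The only special value theorem we use is that of Siegel and Klingen.

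\section{Preliminaries}

\subsection{Number fields and unitary groups}\label{groups}
Let $F^+$ be the maximal totally real subfield of $F$, $d$ its degree, $\A$ its adele ring and $\varepsilon$ the quadratic character of $F/F^+$. We identify the real places $v$ of $F^+$ with the elements of $\Sigma$ and fix one of them, $v_0$. We write $|\cdot|$ for the idelic norm of $F$, and $\psi$ for the character of $\A/F^+$ with $\psi_v(x)=e^{2\pi ix}$.

Put $\LL=F^{Gal}\subset\C$. Throughout we fix $\gamma\in{\rm Aut}(\C/\LL)$. Let $u\in\widehat{\mathbb Z}^\times$ be its cyclotomic character, and put
$$\gamma^c(z)=\overline{\gamma(\bar z)},\qquad \varpi=2\pi i/\gamma(2\pi i).$$
An object attached to $\gamma^c$ instead of $\gamma$ receives the superscript $c$.

A hermitian space $V$ has \emph{signature} $I=(I_v)$ if it has $I_v$ negative squares at $v$. We write $\bq$ for the constant signature $q$, and $I_0$ for the signature which is $1$ at $v_0$ and $0$ elsewhere. We fix an orthogonal basis of $V$. It gives splittings $V_v=V_v^+\oplus V_v^-$, a maximal compact subgroup $K_V$ of the real points of $G_V=U(V)$, and the Shimura datum $h_V(z)={\rm diag}(1,\bar z/z)$, with $\p^+=\bigoplus_v{\rm Hom}(V_v^-,V_v^+)$. The representations of $K_V$ and their invariant hermitian forms are defined over $\LL$.

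We give $[G_V]=G_V(F^+)\backslash G_V(\A)$ volume $1$, and compact open subgroups rational volume. By \cite{Hd} the archimedean measure is then a rational multiple of the Euler--Poincar\'e measure. Hence formal degrees are rational, and on the unit ball of $\C^p$ the measure is a rational multiple of $\pi^{-p}(1-|\zeta|^2)^{-p-1}d\zeta$.

Borrowing a word from \cite{GHL}, we call a discrete automorphic representation $\pi$ \emph{cute} if $\pi_\infty$ is in the discrete series and the base change $BC(\pi)$ is an isobaric sum of conjugate self-dual cuspidal representations. Then $\pi$ is cuspidal, everywhere tempered and of multiplicity one, and ${}^\gamma\pi=\pi_\infty\otimes{}^\gamma\pi_f$ is again cute \cite{Mok,KMSW,AGIKMS,Car,BHR}. These facts already enter the definition of the periods. Since $\bar\pi=\pi^\vee$, we have ${}^{\gamma^c}\pi={}^\gamma\pi$. Let $\pi^\circ\subset\pi$ be the isotypic space of the minimal $K_V$-type.

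\subsection{Rational structures on coherent cohomology}
The coherent cohomology of automorphic vector bundles has an $\LL$-structure. So $\gamma$ acts on the vector-valued forms that represent its classes, and on their coordinates in an $\LL$-rational basis. This gives $\gamma$-linear bijections $T$ of the space of holomorphic forms (those killed by $\p^-$), and $T:\pi^\circ\to({}^\gamma\pi)^\circ$ for cute $\pi$. We use four standard properties of canonical models, for which see \cite{H86,H90,Mil,H21}.

\smallskip
\noindent{\bf (S1) Functoriality and duality.} $T$ commutes with $G_V(\A_f)$. It is compatible with products and with pull-back along morphisms of Shimura data. Let $\mathbf f$ be a cuspidal class of degree $p$, let $H\subset G_V$ define a Shimura subvariety of dimension $p$, and let $\vartheta$ be a holomorphic cusp form on $H$ with values in the Serre dual bundle. Then $\int_{[H]}(\mathbf f|_H,\vartheta)$ is the Serre pairing, up to a fixed factor in $\LL^\times$. So applying $T$ to both forms applies $\gamma$ to the integral.

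\smallskip
\noindent{\bf (S2) Complex multiplication.} Let $\TT$ be the $\Q$-torus of all $s\in F^\times$ with $s\bar s\in\Q^\times$, with the datum $z\mapsto(z,\dots,z)$. There is a pair $\bt=(t,\Omega)\in\TT(\A_{\Q,f})\times\TT(\C)$ such that $T\xi=\gamma(\xi(\bt))\,{}^\gamma\xi$ for all algebraic Hecke characters $\xi$ of $\TT$. Here and below, an expression that is algebraic on $\TT(\R)$ may be evaluated at $\Omega$, and the bar on $\TT$ is the algebraic automorphism. The idele $t$ is a reflex norm and $\Omega$ records CM-periods. The Weil pairing and Legendre's relation give a $\nu\in\Q_{>0}$ with
\begin{equation}\label{legendre}
t\bar t=\nu u^{-1},\qquad\gamma(\Omega\bar\Omega)=\nu\varpi,\qquad\text{and hence}\qquad\gamma(|\bt|)=\varpi^d .
\end{equation}
Put $\bz=\bar\bt/\bt$. By (S1), multiplying a datum by the central homomorphism $\bar z/z$ composes $T$ with translation by $\bz$.

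For a conjugate self-dual Hecke character $\chi$ and $V$ of signature $I$, define $[\chi]_V=[\chi]_I$ by $T(\chi\circ\det)=[\chi]_I\,{}^\gamma(\chi\circ\det)$. By (S1) this symbol is multiplicative in $\chi$, and $[\chi]_{I+I'}=[\chi]_I[\chi]_{I'}$ and $[\chi]_{\mathbf 1}=\gamma(\chi(\bz))=\gamma(\chi^{-2}(\bt))$.

\smallskip
\noindent{\bf (S3) Complex conjugation.} On holomorphic forms, $\bar f\mapsto\overline{T^cf}$ is the operator $T$ of the datum $z\mapsto h(\bar z)$. In particular we may choose $\bt^c$ so that $\overline{\gamma^c(\Psi(\bt^c))}=\gamma(\bar\Psi(\bar\bt))$ for every expression $\Psi$ as above, and then $\nu^c=\nu$. Since $h_{-V}(z)=(\bar z/z)h_V(\bar z)$, a holomorphic form $f$ on $G_V$ with central character $\xi$ satisfies
\begin{equation}\label{conj}
T\bar f=\gamma(\xi(\bz))^{-1}\,\overline{T^cf}\qquad\text{on }G_{-V}.
\end{equation}

\noindent{\bf (S4) The $q$-expansion principle.} Let $\HH^j=\mathcal Y\oplus\mathcal Y^*$ be a split hermitian space of dimension $2j$, and put $\sm(s)={\rm diag}(\bar s,s^{-1})$. Let $\cF$ be a holomorphic form on $U(\HH^j)$ on which the scalars $(z_+,z_-)$ of the maximal compact subgroup act by $z_+^{k_+}z_-^{k_-}$, in multi-index notation. For $z\in\TT(\R)$ and finite-adelic $g$, the $\beta$-th Fourier coefficient of $\cF$ at $\sm(z)g$, along the stabilizer of $\mathcal Y$, is the usual exponential times a number
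$$\cF_\beta(\sm(z)g)=\bar z^{k_+}z^{-k_-}\cF_\beta(g).$$
Then
\begin{equation}\label{qexp}
(T\cF)_{\nu\beta}(g)=\gamma\bigl(\cF_\beta(\sm(\bt)g)\bigr).
\end{equation}
The familiar statement \cite{H86,Lan} is for the similitude group and has ${\rm diag}(\bt\bar\bt,1)=\bt\,\sm(\bt)$ in place of $\sm(\bt)$. To get \eqref{qexp}, extend $\cF$ by an algebraic character of $\TT$ and pull back to $\TT\times U(\HH^j)$.

\subsection{Automorphic $Q$-periods}
Let $\pi$ be cute. The space $\pi^\circ$ is defined over the CM-field $\LL\cdot\Q(\pi_f)$. For a rational $f\neq0$ in it, put $Q({}^\gamma\pi)=\<Tf,Tf\>$. By Schur's lemma there is a constant $C(\pi)$ with
$$\<Tf_1,T^cf_2\>=C(\pi)\,\gamma\<f_1,f_2\>\qquad(f_1,f_2\in\pi^\circ).$$
For rational $f$ we have $Tf=T^cf$, so
\begin{equation}\label{CQ}
C(\pi)=Q({}^\gamma\pi)/\gamma(Q(\pi)).
\end{equation}
An equivariant relation among $Q$-periods is therefore an exact identity among the numbers $C(\pi)$.

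\begin{rem}
Up to $\LL^\times$, the number $Q(\pi)$ is the norm of the whole vector-valued form representing a rational class, that is, the Serre pairing of this class with its conjugate. This is the quantity that is compared with motivic periods, and it is how we read the definition in \cite{GHL}. If one takes a single coordinate in a de Rham frame at a CM-point instead, the norm depends on the coordinate through CM-periods, as observed in \cite{Jan}.
\end{rem}

\begin{lem}\label{Cprops}
{\rm(a)} $C(\bar\pi)=C(\pi)^{-1}$, and $C(\pi)=1$ if $V$ is totally positive.

{\rm(b)} Multiplying $h_V$ by a central homomorphism changes $C(\pi)$ by a factor which depends on $\pi$ only through its central character. The same holds when a holomorphic $\pi$ on $G_V$ is replaced by $\bar\pi$ on $G_{-V}$.
\end{lem}

\begin{proof}
Serre duality gives $\int Tf_1\cdot T\bar f_2=\gamma\<f_1,f_2\>$, and likewise for $\gamma^c$. Comparison with the definition of $C(\pi)$ yields $\overline{T^c\bar f}=C(\pi)^{-1}Tf$. Integrating against $T\bar f$ gives $C(\bar\pi)=C(\pi)^{-1}$. If $h_V$ is trivial, then $\overline{T^c\bar f}=Tf$ by (S3). Part (b) follows from (S1) and \eqref{conj}.
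\end{proof}

\section{Theta lifts and the Rallis inner product formula}

\subsection{The Weil representation}
Let $V$ and $W$ be hermitian spaces of dimensions $n$ and $m$. Let $\chi$ and $\eta$ be unitary Hecke characters of $F$ which restrict to $\varepsilon^m$ and $\varepsilon^n$ on $\A^\times$, and write $\chi_v(z)=(z/\bar z)^{\kappa_v(\chi)}$. An element $\delta\in F^\times$ of trace zero makes $V\otimes_FW$ symplectic. Let $\rho$ be its Heisenberg representation for $\psi$, and $\omega$ the Weil representation, split over $G_V$ by $\chi$ and over $G_W$ by $\eta$ as in \cite{Ku,GI}. We write $\theta_\phi$ for the theta series of $\phi\in\omega$. Inner products are $L^2$-products for the Tamagawa measure in a Schr\"odinger model.

For $\omega_v$ we take the Fock space. It consists of polynomials in a matrix of variables, with rows indexed by the basis of $V$ and columns by that of $W$. We call $X$, $Y$, $Z$ the blocks belonging to $V^+\otimes W^+$, $V^-\otimes W^+$, $V^+\otimes W^-$. The signs of $\delta$ are chosen so that $X$ has positive weights, and $Y$ and $Z$ negative weights. If $W$ is totally positive, $\p_V^-$ acts by the operators $\sum_a\partial_{X_{ia}}\partial_{Y_{i'a}}$.

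If $W=\HH^j$ and $\chi=1$, then $\omega$ acts on Schwartz functions on $V(\A)^j$, and
\begin{equation}\label{schr}
\omega(g,\sm(s))\phi(x)=\eta(s)^{-j}|s|^{nj/2}\phi(sg^{-1}x).
\end{equation}
Fock vectors become polynomials times a Gaussian. The coefficients $c$ in the exponent of this Gaussian lie in $2\pi i\LL$, because the base point is $\LL$-rational. So \eqref{legendre} gives
\begin{equation}\label{gauss}
\gamma(c\,\Omega\bar\Omega)=\nu c .
\end{equation}
A harmonic polynomial in $(X,Z)$ becomes, after rescaling the columns, the same polynomial in $(\bar x^+,x^+)$.

\subsection{Admissible pairs}\label{adm}
\begin{defn}
Let $\pi$ be cute on $G_V$, and let $\chi$ restrict to $\varepsilon^{n+1}$. The pair $(\pi,\chi)$ is \emph{admissible of index} $j$ if:
\begin{enumerate}
\item at each real $v$, the Harish-Chandra parameter of $\pi_v$ is
$$(a_1,\dots,a_k,b_1,\dots,b_j;\,e_1,\dots,e_l)+\kappa_v(\chi),$$
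with $a_1>\dots>a_k>0$ and $-1>e_1>\dots>e_l>b_1>\dots>b_j$, where $k$ and $l$ may depend on $v$;
\item either $j=0$, or $V$ has signature $I_0$ and $2j<n$;
\item at some non-split finite place $w$, the $L$-parameter of $\pi_w$ does not contain $\chi_w$.
\end{enumerate}
\end{defn}

Such a $\pi$ contributes to coherent cohomology in degree $j$. We put $\Xi=BC(\pi)^\vee\otimes\chi$ and
$$W=\HH^j\oplus W_0,\qquad W_0\text{ totally positive},\qquad m=\dim W=n+1 .$$
We use the same basis in each copy of $\HH$, and list the lines of $W_0$ last among the positive ones.

By a theorem of Li \cite{Li}, the local theta lift of $\pi_v$ is the discrete series $\sigma_v$ with parameter $(a,0,e;b)+\kappa_v(\eta)$. It is holomorphic. Put
$$\lambda_i=a_i+i-k-1\geq0,\qquad\mu_i=b_i+i-l-1<0,\qquad\epsilon_i=e_i+i<0 .$$
With $n^\pm=\dim V_v^\pm$ and $m^\pm=\dim W_v^\pm$, the minimal types of $\pi_v$ and $\sigma_v$ are
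\begin{equation}\label{types}
\begin{aligned}
\tau_V&=(\lambda,\mu;\epsilon)+\tfrac{m^+-m^-}2(1,\dots,1;-1,\dots,-1)+\kappa_v(\chi),\\
\tau_W&=(\lambda,0,\epsilon;\mu)+\tfrac{n^+-n^-}2(1,\dots,1;-1,\dots,-1)+\kappa_v(\eta).
\end{aligned}
\end{equation}
When we speak of negative entries of a weight, these shifts are disregarded. The two types correspond in the joint harmonics \cite{KV,Ho}, with a highest weight vector which is a product of minors of $X$, $Y$ and $Z$. Let $\cH\subset\omega_\infty$ be the $K_V$-span of this vector, taken over all $v$, so that $\cH\cong\tau_V$. Its elements involve only the first $k$ columns of $X$ and the last $l$ columns of $Y$. In particular, \emph{$X$ and $Y$ occupy disjoint columns}.

\begin{lem}\label{arch}
There is an $r\in\Q_{>0}$ such that, for $\phi_1,\phi_2\in\cH$ and $f_1,f_2$ in the minimal type of $\bar\pi_\infty$, the integral of $\<\omega(g)\phi_1,\phi_2\>\<gf_1,f_2\>$ over $G_{V,\infty}$ is $r$ times its mean over $K_V$.
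\end{lem}

\begin{proof}
As $m>n$, the matrix coefficients of $\omega_\infty$ are square-integrable on $G_{V,\infty}$. Let $p$ be the orthogonal projection onto the $\pi_\infty$-isotypic part of the completion of $\omega_\infty$, and put $N=\|p\phi\|^2/\|\phi\|^2$ for $0\neq\phi\in\cH$. Since $\tau_V$ occurs once in $\pi_\infty$, Schur orthogonality gives the formula with $r=N\dim\tau_V/\deg\pi_\infty$. We must show that $N\in\Q_{>0}$.

By Howe duality \cite{Ho}, $p$ is also the projection onto the $\sigma_\infty$-isotypic part. A place at which one of the two groups is compact thus contributes the factor $1$ to $N$. Only $v=v_0$ with $j>0$ remains, and there we use Schur orthogonality on $G_{W,v}$. Let $M_\omega(g)$ and $M_\sigma(g)$ be the compressions of $\omega_v(g)$ and $\sigma_v(g)$ to a harmonic copy of $\tau_W$ and to the minimal type. We shall see that $M_\omega$ is square-integrable, so that
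$$N=\int{\rm tr}(M_\omega M_\sigma^*)\,dg\Big/\int{\rm tr}(M_\sigma M_\sigma^*)\,dg .$$
Both integrands are bi-invariant under $K_W$. We may therefore integrate over the split torus of $SU(1,1)^j$, in the coordinates $s_b=1/\cosh r_b\in(0,1]$, $1\leq b\leq j$. Up to a constant, which cancels, the density of the Haar measure is a Laurent polynomial in the $s_b$ over $\Q$.

A lowest or highest weight vector of weight $\pm w$ for $SU(1,1)$ has matrix coefficient $s^w$. So in a rational orthogonal basis of weight vectors, $M_\sigma$ is diagonal with monomial entries. Next split a joint harmonic according to its degrees in the columns of $X$, $Y$ and $Z$. Each piece is a lowest weight vector for the action of $U(1,1)^j$ on the variables of $V^+$, and a highest weight vector for its action on those of $V^-$. Different pieces generate orthogonal representations. Hence the diagonal entries of $M_\omega$ are non-zero polynomials in the $s_b$ with non-negative rational coefficients. As every column of $Z$ occurs, all entries are divisible by $\prod_bs_b^{n+1}$. The density is $O(\prod_bs_b^{-2n-1})$, so they are square-integrable.

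Both integrals are thus positive, and both are convergent integrals over $(0,1]^j$ of Laurent polynomials over $\Q$. An integrable Laurent polynomial is a polynomial, so $N$ is rational.
\end{proof}

\subsection{The inner product formula}
For $\phi\in\omega$ and $f\in\bar\pi$ put $\theta(\phi,f)=\int_{[G_V]}\theta_\phi(g,\cdot)f(g)\,dg$.

\begin{prop}\label{rallis}
Let $(\pi,\chi)$ be admissible. For a suitable $W_0$, the forms $\theta(\phi,f)$ span a non-zero holomorphic cute representation $\sigma$ with $BC(\sigma)=(\Xi^\vee\boxplus1)\otimes\eta$. For $\phi_i\in\cH\otimes\omega_f$, $f_i\in\bar\pi^\circ$ and a large finite set $S$ of finite places,
\begin{equation}\label{RIPF}
\<\theta(\phi_1,f_1),\theta(\phi_2,f_2)\>=\frac{r_0\,L^S(1,\Xi)}{\prod_{i=2}^{n+1}L^S(i,\varepsilon^i)}\int_{K_V\times G_{V,S}}\<\omega(g)\phi_1,\phi_2\>\<gf_1,f_2\>\,dg .
\end{equation}
The $L$-functions have no archimedean factors, and $r_0\in\Q^\times$ depends only on $\pi_\infty$ and $\chi_\infty$. Only the non-vanishing depends on the choice of $W_0$.
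\end{prop}

\begin{proof}
At a non-split finite place, $\pi_v$ has a non-zero lift to at least one of the two hermitian spaces of dimension $n+1$, and to both if its parameter does not contain $\chi_v$ \cite[\S4]{GI}. At split places and for unramified data the lift is non-zero. By Landherr's theorem we can choose $W_0$ so that all local lifts to $W$ are non-zero, using $w$ to satisfy the product formula.

The smaller spaces in the Witt tower of $W$ have fewer than $j$ negative lines. Their Fock spaces do not contain $\tau_V$, which has the $j$ negative entries $\mu_i$. So the lifts to these spaces vanish, and the lift to $W$ is cuspidal. The value $L^S(1,\Xi)$ is finite and non-zero \cite{JS}, as no summand of $\Xi$ is trivial at infinity.

Under these conditions, and for $m=n+1$, \cite[Theorems 1.2 and 1.3]{GQT} state that the lift is non-zero and that its inner product is a fixed rational multiple of the doubling zeta integral. The unramified places contribute the displayed quotient of $L$-values. The others contribute the integrals of the displayed integrand over $G_{V,v}$, which converge absolutely because $\pi_v$ is tempered. Lemma \ref{arch} now gives \eqref{RIPF}. Finally, $\sigma$ is irreducible by Howe duality \cite{Ho,GT}, and $BC(\sigma)$ is read off from the unramified correspondence.
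\end{proof}

\section{Rationality of theta lifts}

\subsection{The Galois action on the Weil representation}
Let $\rho'$, $\omega'$, $\theta'$ be attached to $\psi'(x)=\psi(\nu x)$ and to the characters defined by $\chi'|\cdot|^{m/2}={}^\gamma(\chi|\cdot|^{m/2})$ and $\eta'|\cdot|^{n/2}={}^\gamma(\eta|\cdot|^{n/2})$. These data are the same for $\gamma$ and $\gamma^c$. With $\bz$ in the centre of $G_V$, put
$$D=\chi(\bt)^n|\bt|^{nm/2}\,\omega(\bz).$$

\begin{defn}
A \emph{transport} is a $\gamma$-linear bijection $B:\omega\to\omega'$ with $B\rho(\bt x)=\rho'(x)B$ for $x\in(V\otimes W)(\A_f)$ and, infinitesimally, for $x\in(V\otimes W)\otimes_\Q\LL$. A pair of transports $(B,B^c)$ for $\gamma$ and $\gamma^c$ is \emph{normalized} if
\begin{equation}\label{norm}
\<B\phi_1,B^c\phi_2\>=[\chi]_V[\eta]_W\,\gamma\<D\phi_1,\phi_2\>.
\end{equation}
\end{defn}

By \eqref{legendre} and the Stone--von Neumann theorem, transports exist and are unique up to a scalar. They preserve the degree in the Fock space. For an orthogonal sum, a transport is a tensor product of transports. If $W=W_1\oplus W_2$ and $\chi=\chi_1\chi_2$, the tensor product of normalized pairs is normalized.

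\begin{lem}\label{transport}
{\rm(a)} For $W=\HH^j$ and $\chi=1$, the formula $B_0\phi=\gamma(\omega(\sm(\bt))\phi)$ defines a normalized pair $(B_0,B_0^c)$. Here $\gamma$ acts on the values of $\phi_f$ and on the Taylor coefficients of $\phi_\infty$.

{\rm(b)} Transports commute with $G_V(\A_f)\times G_W(\A_f)$ and with the $\LL$-rational elements of the two Lie algebras.
\end{lem}

\begin{proof}
(a) By \eqref{gauss}, $B_0$ takes the Gaussian of $\omega$ to a multiple of that of $\omega'$. It is a transport by \eqref{legendre}. By (S3), $B_0\phi_1\cdot\overline{B_0^c\phi_2}$ is the function
$$x\mapsto\gamma\bigl(\eta^{-2j}(\bt)|\bt|^{nj}\,\Psi(\bar\bt x)\bigr),\qquad\Psi=\omega(\bz)\phi_1\cdot\bar\phi_2 .$$
Since $[\eta]_W=\gamma(\eta^{-2j}(\bt))$, we have to show that $\int\gamma(\Psi(\bar\bt x))\,dx=\gamma\int\Psi$. It suffices to treat one variable $x\in\A_F$ and $\Psi_v=(x\bar x)^{k_v}e^{-c_vx\bar x}$. Then $\int\Psi$ is the product of
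$$|{\rm disc}\,F|^{-1/2}\prod_v\frac{\pi}{c_v}\in\LL,\qquad\prod_vk_v!\,c_v^{-k_v},$$
and a rational combination of values of $\Psi_f$. The second factor transforms correctly by \eqref{gauss}. The first acquires $\nu^{-d}$, which cancels the Jacobian $|t|^{-1}=\nu^d$ at the finite places.

(b) As $\bt$ is central, $B$ commutes with each group up to a character. For $W=\HH^j$, the explicit operator $B_0$ commutes with the Siegel Levi subgroup of $G_W$. The determinant is surjective on this subgroup, so the character of $G_W$ is trivial. The general case follows on applying this to $W\oplus-W$ and, with the roles exchanged, to $V\oplus-V$. The same argument applies to the Lie algebras.
\end{proof}

\subsection{Holomorphic theta series}
\begin{lem}\label{series}
Let $W$ be totally positive. There is a normalized pair such that $T\theta_\phi=\theta'_{B\phi}$ and $T^c\theta_\phi=\theta'_{B^c\phi}$ on $G_V$, for all $\phi$ killed by $\p_V^-$.
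\end{lem}

\begin{proof}
The space $V\oplus-V$ is split, with $\mathcal Y$ the diagonal. Its Weil representation is $\omega\otimes\bar\omega$, twisted by $\chi\circ\det$ on $G_{-V}$. We use the model \eqref{schr} and the transport $B_0$, with the roles of the two spaces exchanged. The vector $\Phi=\phi_1\otimes\bar\phi_2$ satisfies
$$\Phi(0)=\<\phi_1,\phi_2\>,\qquad\theta_\Phi(g_1,g_2)=\theta_{\phi_1}(g_1)\,\overline{\theta_{\phi_2}(g_2)}\,\chi(\det g_2).$$
Let $\phi_1$ be killed by $\p_V^-$, and fix $\phi_2$ with $\phi_{2,\infty}=1$ and $\theta_{\phi_2}\neq0$. Then $\theta_\Phi$ is holomorphic on $U(V\oplus-V)$. Its $\beta$-th coefficient is the finite sum of the values of $\Phi$, without the Gaussian, at the $x\in W^n$ with Gram matrix $\beta$. Thus \eqref{qexp} says exactly that $T\theta_\Phi=\theta'_{B_0\Phi}$. Now $B_0$ is a tensor product of transports. Restricting to $G_V\times G_{-V}$, we find $T\theta_{\phi_1}=\theta'_{B\phi_1}$ for a suitably scaled transport $B$. We obtain $B^c$ in the same way.

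It remains to check \eqref{norm}. By (S3), the map $\bar B:\bar\phi\mapsto\overline{B^c\phi}$ satisfies the definition of a transport with $\bar\bt$ in place of $\bt$. So $\bar B\,\bar\omega(\bz)$ is a transport for $-V$. We claim that
$$B_0=[\chi]_{-V}\;B\otimes\bar B\,\bar\omega(\bz).$$
Indeed, the two sides are proportional, and by \eqref{conj} they produce the same theta series on $G_V\times G_{-V}$ from the vectors $\Phi$ above. Apply them to $\phi_1\otimes\bar\omega(\bz)^{-1}\bar\phi_2$, for arbitrary $\phi_1,\phi_2$, and evaluate at $0$:
$$\gamma\bigl(\chi(\bt)^{-n}|\bt|^{nm/2}\<\omega(\bz)\phi_1,\phi_2\>\bigr)=[\chi]_{-V}\<B\phi_1,B^c\phi_2\>.$$
Since $[\chi]_V[\chi]_{-V}=\gamma(\chi^{-2n}(\bt))$ and $[\eta]_W=1$, this is \eqref{norm}.
\end{proof}

\subsection{Fourier coefficients and cup products}
We return to an admissible pair $(\pi,\chi)$ and to $W=\HH^j\oplus W_0$. Then $\omega$ is the tensor product of the model \eqref{schr} and the Weil representation $\omega_0$ of $W_0$. Let $B_1$ be the transport that Lemma \ref{series} gives for $W_0$, and put $B=B_0\otimes B_1$. The pair $(B,B^c)$ is normalized. By Lemma \ref{transport}(b), it carries $\cH\otimes\omega_f$ to the corresponding subspace of $\omega'$.

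\begin{prop}\label{rational}
For $\phi\in\cH\otimes\omega_f$ and $f\in\bar\pi^\circ$ we have $T\theta(\phi,f)=\theta'(B\phi,Tf)$, and likewise for $\gamma^c$.
\end{prop}

\begin{proof}
Both sides are holomorphic cusp forms and depend $G_W(\A_f)$-equivariantly on $\phi$. By real approximation it suffices to compare their values at $1$.

\emph{Step 1: The case $j=0$.} The series $\theta_\phi$ is holomorphic on $G_V$, because $X$ and $Y$ occupy disjoint columns. It is also cuspidal. Indeed, its constant terms are theta series for smaller spaces in the Witt tower of $V$. These have fewer than $l$ negative lines, so their Fock spaces contain no $U(W_{0,v})$-type with $l$ negative entries, whereas all $\epsilon_i$ are negative. As $\bar\pi$ lies in the top degree, $\theta(\phi,f)(1)=\int\theta_\phi f$ is a Serre pairing. The claim follows from (S1) and Lemma \ref{series}.

\emph{Step 2: Unfolding.} Let $j>0$. By Schur's lemma it suffices to treat the sum
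$$\sum_\alpha\theta(\Delta_\alpha\otimes\varphi\otimes\phi_0,f_\alpha).$$
Here $(\Delta_\alpha)$ is a basis of $\cH$, $(f_\alpha)$ is the dual basis of a copy of $\tau_V^\vee$ in $\bar\pi^\circ$, $\varphi$ is a Schwartz function on $V(\A_f)^j$, and $\phi_0\in\omega_{0,f}$. Let $\cF$ be the restriction of this sum to $U(\HH^j)$, and form $\cF'$ in the same way from the images of the data under $B$ and $T$. We show that $T\cF$ and $\cF'$ have the same Fourier coefficients at $1$. Both are holomorphic cusp forms, so only totally positive $\beta$ occur.

The $x\in V^j$ with Gram matrix $\beta$ form one orbit, by Witt's theorem. As $j<n-1$, Landherr's theorem lets us take $x$ in the span of the totally positive basis vectors. Its stabilizer $H=U(x^\perp)$ then defines a sub-ball of dimension $n-1-j$ through the base point.

We regard $\Delta_\alpha$ as a polynomial on $V_\infty^j$ with values in $\omega_{0,\infty}$. By \eqref{types}, the weights of $\cF$ are
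$$k_+=j\kappa(\eta)+j\tfrac{n^+-n^-}2+\deg_X,\qquad k_-=j\kappa(\eta)-j\tfrac{n^+-n^-}2-\deg_Z,$$
the degrees being those of $\Delta_\alpha$ in the columns of $\HH^j$. Now $n^+-n^-$ is $n-2$ at $v_0$ and $n$ elsewhere. Hence, for $z\in\TT(\R)$,
\begin{equation}\label{weight}
\bar z^{k_+}z^{-k_-}\Delta_\alpha(x)=(z\bar z)^{-j}\,\eta(z)^{-j}|z|^{nj/2}\Delta_\alpha(zx).
\end{equation}
We unfold the $\beta$-th coefficient at $\sm(\sqrt y)$, using \eqref{schr} and \eqref{weight}. For every $y>0$ this gives
$$\cF_\beta(1)=y^j\int_{H(\A)\backslash G_V(\A)}\varphi(g_f^{-1}x)\,e^{-2cy\|(g_{v_0}^{-1}x)^-\|^2}J(g)\,dg,$$
where $c$ is the coefficient of the Gaussian at $v_0$ and
$$J(g)=\int_{[H]}\sum_\alpha f_\alpha(hg)\,\theta_{\Delta_\alpha(g_\infty^{-1}x)\otimes\phi_0}(hg)\,dh .$$
The function $J$ is continuous and right $K_V$-invariant. It grows at most polynomially in $g_\infty^{-1}x$, since a cusp form times a theta series is bounded.

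Let $\zeta\in\C^j$ be the coordinate normal to the sub-ball. Then $\|(g_{v_0}^{-1}x)^-\|^2$ is $(1-|\zeta|^2)^{-1}$ times a positive hermitian form in $\zeta$ of determinant $\det\beta_{v_0}$. By \S\ref{groups}, the quotient measure is a rational multiple of $\pi^{-j}d\zeta$ times a power of $1-|\zeta|^2$. Letting $y\to\infty$, dominated convergence yields
\begin{equation}\label{coeff}
\cF_\beta(1)=\frac{r_\beta}{c^j\det\beta_{v_0}}\int_{H(\A_f)\backslash G_V(\A_f)}\varphi(g^{-1}x)J(g)\,dg,
\end{equation}
where $r_\beta\in\Q^\times$ depends only on the measures. The last integral is a finite sum with rational weights.

\emph{Step 3: $J(g)$ is a Serre pairing for $g\in G_V(\A_f)$.} Since all $\mu_i$ are negative, the highest weight vector of $\cH$ is divisible by a $j\times j$ minor of $Z$ at $v_0$. The quotient generates an irreducible $K_V$-module $\mathcal E$ of polynomials. Up to characters of $K_V$, the minors span $\wedge^j\p^-\cong\wedge^{n-1-j}(\p^-)^*$. Multiplication thus identifies $\cH$ with the highest component of $\wedge^{n-1-j}(\p^-)^*\otimes\mathcal E$. This is the component in which the harmonic forms of the discrete series $\bar\pi_\infty$ take their values. So $\sum_\alpha f_\alpha\otimes\Delta_\alpha$ is the harmonic $(0,n-1-j)$-form $\mathbf f$ attached to the $f_\alpha$.

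Evaluating the minors at $Z=x$ extracts, up to $\LL^\times$, the coefficient of $\mathbf f$ along the directions orthogonal to $x$. In other words, it restricts $\mathbf f$ to the sub-ball. Therefore $J(g)$ is the pairing of $(g\mathbf f)|_H$ with the vector-valued form $R\mapsto\theta_{R(x)\otimes g\phi_0}$, $R\in\mathcal E$. This form is holomorphic and cuspidal as in Step 1: the vector $R(x)$ has $X$ and $Y$ in disjoint columns, and has the negative weight $\epsilon_1$ on the last line of $W_0$. By (S1) and Lemma \ref{series}, applying $T$ to the $f_\alpha$ and $B_1$ to the $\Delta_\alpha(x)\otimes\phi_0$ applies $\gamma$ to $J(g)$.

\emph{Step 4: Comparison.} By \eqref{schr} and \eqref{weight}, $\cF_\beta(\sm(\bt))$ is obtained from \eqref{coeff} by applying $\omega(\sm(\bt))$ to $\Delta_\alpha\otimes\varphi$ and replacing $c$ by $c\,\Omega\bar\Omega$. Now apply $\gamma$. By Step 3, \eqref{gauss} and the definition of $B_0$, the result is formula \eqref{coeff} for $\cF'_{\nu\beta}(1)$. By \eqref{qexp} it is also $(T\cF)_{\nu\beta}(1)$.
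\end{proof}

\subsection{The period of a theta lift}
Let $\xi_\Xi$ be the central character of $\Xi$, and let ${}^\gamma\Xi=BC({}^\gamma\pi)^\vee\otimes\chi'$. The Satake parameters of ${}^\gamma\Xi$ are the $\gamma$-conjugates of those of $\Xi$. Hence
$$\Lambda(\Xi)=\varpi^{-dn}\,\gamma(\xi_\Xi(\bt))\,\frac{L^S(1,{}^\gamma\Xi)}{\gamma(L^S(1,\Xi))}$$
depends only on $\Xi$, and it is multiplicative in isobaric sums.

\begin{thm}\label{key}
If $(\pi,\chi)$ is admissible and $\sigma$ is its lift, then
$$C(\pi)\,C(\sigma)=[\chi]_V\,[\eta]_W\,\Lambda(\Xi).$$
In particular, for index $0$ we have $C(\pi)=[\chi]_V\,\Lambda(\Xi)$.
\end{thm}

\begin{proof}
By Proposition \ref{rallis} and Lemma \ref{arch} there are $\phi\in\cH\otimes\omega_f$ and $f\in\bar\pi^\circ$ with $\theta(\phi,f)\neq0$. Proposition \ref{rational} gives
$$C(\sigma)\,\gamma\<\theta(\phi,f),\theta(\phi,f)\>=\<\theta'(B\phi,Tf),\theta'(B^c\phi,T^cf)\>.$$
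We compute the right side by \eqref{RIPF}. The mean over $K_V$ is an $\LL$-rational projection. After it is taken, \eqref{norm} shows that the integrand is $[\chi]_V[\eta]_WC(\bar\pi)$ times the $\gamma$-conjugate of the integrand for $\<\theta(D\phi,f),\theta(\phi,f)\>$.

Integration over $G_{V,v}$, for $v\in S$, commutes with $\gamma$. To see this, insert the variable of the doubling zeta integral. The integral becomes a Laurent series whose coefficients are finite sums, and this series is a rational function \cite{LR}. The series and its conjugate both converge absolutely at $1$, because $\pi_v$ and ${}^\gamma\pi_v$ are tempered. So their values at $1$ are conjugate.

Moving $\bz$ from $\phi$ to $f$, we find $\theta(D\phi,f)=\xi_\Xi(\bt)|\bt|^{n(n+1)/2}\theta(\phi,f)$. By the theorem of Siegel and Klingen, the denominator in \eqref{RIPF} lies in $(2\pi i)^{dn(n+3)/2}\LL^\times$. By \eqref{legendre}, the total exponent of $\varpi$ is $dn(n+1)/2-dn(n+3)/2=-dn$. We obtain $C(\sigma)=[\chi]_V[\eta]_WC(\bar\pi)\Lambda(\Xi)$, and Lemma \ref{Cprops}(a) finishes the proof.
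\end{proof}

The case of index $0$ recovers, at $s=1$, the formula for critical values that goes back to \cite{H97}.

\section{Proof of the factorization}

\subsection{Statement of the main theorem}
Let $\Pi$ be a cohomological conjugate self-dual cuspidal representation of ${\rm GL}_n(\A_F)$, $n\geq2$. We impose the descent hypothesis of \cite[\S2.2]{GHL}: for each $I$, $\Pi^\vee$ is the base change of a cute representation of a unitary group of signature $I$, whose archimedean component may be any discrete series with the given infinitesimal character $(A_{v,1}>\dots>A_{v,n})_v$. The representation $\Pi$ is \emph{$r$-regular} if $A_{v,i}-A_{v,i+1}>r$ for all $v$ and $i$.

Let $\pi_I$ be a holomorphic descent of signature $I$. For $0\leq q\leq n-1$, let $\pi(q)$ be a descent of signature $I_0$ which contributes to coherent cohomology in degree $q$. In the statements below, $Q$-periods refer to the datum $(z/\bar z)h_V$ used in \cite{GHL}, and $P^{(I)}(\Pi)=Q(\pi_I)$. The sign $\sim$ denotes a relation over the compositum of the field $E(\Pi)\supset\LL$ of \cite{GHL} with the fields of definition of the $\pi(q)$ that occur in it. It is always equivariant under ${\rm Aut}(\C/\LL)$.

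\begin{thm}\label{step}
Let $\Pi$ be $3$-regular and $0\leq q\leq n-1$. There is a signature $I$ with $I_{v_0}=q$ such that
$$Q(\pi(q))\,P^{(I)}(\Pi)\sim P^{(I+I_0)}(\Pi)\,P^{(\mathbf 0)}(\Pi).$$
\end{thm}

We first deduce the main theorem from this. Let $\check\xi$ be the conjugate inverse of the central character of $\Pi$. Its CM-periods $p(\check\xi,\cdot)$ are multiplicative in the set of embeddings, and $p(\check\xi,\bar\imath)\sim p(\check\xi,\imath)^{-1}$ \cite[\S1]{H93}. For $5$-regular $\Pi$, the local periods are defined by Lin's factorization over the places \cite[Theorem 0.2]{Lin26}, normalized as in \cite{GHL}:
\begin{equation}\label{local}
P^{(I)}(\Pi)\sim\prod_{\imath\in\Sigma}P^{(I_\imath)}(\Pi,\imath),\qquad P^{(0)}(\Pi,\imath)\sim p(\check\xi,\bar\imath),\qquad P^{(n)}(\Pi,\imath)\sim p(\check\xi,\imath).
\end{equation}

\begin{defn}[{\cite[Definition 5.7]{GHL}}]
Let $\imath\in\Sigma$, and take for $v_0$ its place. The periods $P_i=P_i(\Pi,\imath)$ are
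$$P_0=P^{(0)}(\Pi,\imath),\qquad P_i=Q(\pi(i-1))\,p(\check\xi,\Sigma)\quad(0<i<n),\qquad P_n=\frac{P^{(n)}(\Pi,\imath)}{P_0\cdots P_{n-1}}.$$
\end{defn}

The motive $M(\Pi)$ is realized in the cohomology of the ball quotient. Its periods $Q_i=Q_i(M(\Pi),\imath)$ are given by
\begin{equation}\label{dictionary}
Q_0\sim p(\check\xi,\bar\imath),\qquad Q_i\sim Q(\pi(i-1))\,p(\check\xi,\Sigma)\quad(0<i<n),\qquad Q_0\cdots Q_n\sim p(\check\xi,\imath).
\end{equation}
Like \cite{GHL}, we take these formulas from \cite[(6.13)]{Lin15}, \cite[Remark 3.5]{H21}, \cite[Lemma 4.9]{GH} and \cite[Lemma 1.2.7]{H13}, and we adopt the conventions behind them. The infinite Frobenius is obtained from complex conjugation of forms, and $\det M(\Pi)$ is identified with a Tate twist of the motive of the central character. The formulas make no reference to the $P^{(i)}$, and they are used only for the assertions about $M(\Pi)$.

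\begin{thm}\label{main}
Let $\Pi$ be $5$-regular. For all $\imath\in\Sigma$ and $0\leq i\leq n$,
$$P^{(i)}(\Pi,\imath)\sim P_0(\Pi,\imath)\cdots P_i(\Pi,\imath),\qquad P_i(\Pi,\imath)\sim Q_i(M(\Pi),\imath).$$
In particular, the Tate relation $P^{(i)}(\Pi,\imath)\sim Q^{(i)}(M(\Pi),\imath)$ holds.
\end{thm}

\begin{proof}
By \eqref{local} we have $P^{(\mathbf 0)}(\Pi)\sim p(\check\xi,\Sigma)^{-1}$. So Theorem \ref{step} becomes
$$Q(\pi(q))\,p(\check\xi,\Sigma)\sim P^{(q+1)}(\Pi,\imath)/P^{(q)}(\Pi,\imath),$$
which is \cite[Theorem 5.6]{GHL}. The product over $q<i$ is the first relation for $i<n$. For $i=n$ it holds by definition. The second relation is a comparison of the definition of $P_i$ with \eqref{local} and \eqref{dictionary}.
\end{proof}

\subsection{Proof of Theorem \ref{step}}

\subsubsection*{Step 1}
It suffices to find $I$, independent of $\gamma$, such that for the data $h_V$
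\begin{equation}\label{goal}
C(\pi(q))\,C(\pi_I)=C(\pi_{I+I_0}).
\end{equation}
Indeed, we may multiply the right side by $C(\pi_{\mathbf 0})=1$. All four representations have the same central character, so by Lemma \ref{Cprops}(b) the identity then also holds for the data $(z/\bar z)h_V$. By \eqref{CQ} it says that $\gamma$ takes the ratio of the two sides of Theorem \ref{step} to the same ratio for ${}^\gamma\Pi$. This applies to every $\gamma$, and also to every ${\rm Aut}(\C)$-conjugate of $(\Pi,\Sigma,v_0)$. That is the assertion, including the field of rationality.

\subsubsection*{Step 2}
Suppose that $2q<n$. Fix a non-split finite place $w$. Choose characters $\chi_1,\chi_2$ which restrict to $\varepsilon^{n+1}$, with
$$\kappa_v(\chi_1)=\begin{cases}A_{v,n-q}+2&\text{if }v=v_0,\\A_{v,n-q}-1&\text{if }v\neq v_0,\end{cases}\qquad\qquad\kappa_v(\chi_2)=A_{v,n-q}-2 .$$
Their components at $w$ can be made to avoid any finite set. This is because we may twist by $s\mapsto\xi(s/\bar s)$ for any character $\xi$ of $[U(1)]$, and $\xi$ can be prescribed on the compact subgroup $U(1)_\infty\times U(1)_w$.

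The Harish-Chandra parameter of $\pi(q)_{v_0}$ has $A_{v_0,n-q}$ in its negative block. So for suitable $\chi_{1,w}$ the pair $(\pi(q),\chi_1)$ is admissible of index $q$, and $(\pi_{\bq+I_0},\chi_1)$ is admissible of index $0$. Let $\sigma$ be the lift of the first pair, for any choice of $\eta$. It is holomorphic of signature $\bq$, and $BC(\sigma)^\vee=(\Pi\chi_1\boxplus1)\eta^{-1}$. Up to the shift by $\kappa_v(\eta/\chi_1)$, its parameter has $\kappa_v(\chi_1),A_{v,1},\dots,A_{v,n-q}$ in the positive block and the other $A_{v,i}$ in the negative block. For suitable $\chi_{2,w}$, the pairs
$$(\sigma,\eta\chi_2/\chi_1),\qquad(\pi_\bq,\chi_2),\qquad(1,\chi_2/\chi_1)$$
are therefore admissible of index $0$. In the last one, $1$ is the trivial representation for a totally positive line.

\subsubsection*{Step 3}
Theorem \ref{key}, applied to these five pairs, gives
\begin{align*}
C(\pi(q))\,C(\sigma)&=[\chi_1]_{I_0}\,[\eta]_\bq\,\Lambda(\Pi\chi_1),\\
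C(\pi_{\bq+I_0})&=[\chi_1]_{I_0}\,[\chi_1]_\bq\,\Lambda(\Pi\chi_1),\\
C(\sigma)&=[\eta\chi_2/\chi_1]_\bq\,\Lambda(\Pi\chi_2)\,\Lambda(\chi_2/\chi_1),\\
C(\pi_\bq)&=[\chi_2]_\bq\,\Lambda(\Pi\chi_2),\\
1&=\Lambda(\chi_2/\chi_1).
\end{align*}
The first two lines yield $C(\pi(q))C(\sigma)=[\eta/\chi_1]_\bq\,C(\pi_{\bq+I_0})$. The last three yield $C(\sigma)=[\eta/\chi_1]_\bq\,C(\pi_\bq)$. Dividing, we obtain \eqref{goal} with $I=\bq$.

\subsubsection*{Step 4}
Suppose that $2q\geq n$. The conjugate of $\pi(q)$ has degree $n-1-q<n/2$. On the opposite hermitian space, $\bar\pi_J$ is holomorphic of signature $\mathbf n-J$. We apply Steps 2 and 3 to these descents of $\Pi$. By Lemma \ref{Cprops}, the result is
$$C(\pi(q))^{-1}\,C(\pi_{\bq+\mathbf 1})=C(\pi_{\bq+\mathbf 1-I_0}).$$
This is \eqref{goal} with $I=\bq+\mathbf 1-I_0$. \qed

\subsection{Consequence for Deligne's periods}
Let $\Pi$ and $\Pi'$, of ranks $n$ and $n'$, be $5$-regular and satisfy the descent hypothesis. Suppose that $M=M(\Pi)\otimes M(\Pi')$ has no Hodge type $(p,p)$. We substitute the Tate relation in \cite[Propositions 2.11 and 3.13]{HL}; in rank one it is contained in \eqref{local} and \eqref{dictionary}. With the split indices $sp$ of \cite{HL}, the result is
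$$c^\pm(R_{F/\Q}M)\sim(2\pi i)^{-\frac{dnn'(n+n'-2)}2}\prod_{\imath\in\Sigma}\ \prod_{i=0}^nP^{(i)}(\Pi,\imath)^{sp(i,\Pi;\Pi',\imath)}\prod_{k=0}^{n'}P^{(k)}(\Pi',\imath)^{sp(k,\Pi';\Pi,\imath)} .$$
This is the comparison of \cite[Theorem 2]{GHL}, with no undetermined archimedean constant.

\end{document}
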